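# A short proof of Bernig's formulas for invariant valuations on quaternionic vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of all three main theorems of Bernig's paper on Sp(n)-invariant valuations: the character formula, the restriction theorem, and the Poincaré series of global valuations. The key is a three-term formula for the character, which comes from the invariant vector field $v\mapsto v\mathbf i$ on the sphere. Apart from textbook facts, the only input is Alesker's theorem that invariant valuations are given by differential forms. Every computation can be done by hand.

## 1. Results

Let $V=\mathbb H^n$, $n\ge1$, be a right quaternionic vector space with its standard real scalar product. Let $\mathrm{Val}_k$ be the space of continuous, translation invariant, $k$-homogeneous complex valuations on convex bodies in $V$. Right multiplication makes $\mathrm{Val}_k^{\mathrm{Sp}(n)}$ a module over $\mathrm{Sp}(1)=\mathrm{SU}(2)$. We write $\operatorname{ch}$ for the character at $t\in \mathrm U(1)$.

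A partition is *even* if all its parts are even. With $s_\lambda$ the Schur polynomial, put

$$E_n(x)=\sum_{\lambda\text{ even},\ \lambda_1\le 2n}s_\lambda(tx,t^{-1}x),\qquad F_{n,j}(x)=\sum_{\substack{\lambda\text{ even},\ \lambda_1\le 2n\\ |\lambda|=2j}}s_\lambda(tx,t^{-1}x,t,t^{-1}).$$

The following are Theorems 1.3, 1.1 and 1.2 of Bernig [4].

**Theorem A.** *For all $n\geq 1$,*

$$\begin{aligned}\sum_{k=0}^{4n}\operatorname{ch}\big(\mathrm{Val}_k^{\mathrm{Sp}(n)}\big)x^k={}&E_n-F_{n-1,2n}-\big(1+x(t^4+t^{-4})+x^2\big)F_{n-1,2n-1}\\&+x\big(1+x(t^4+1+t^{-4})+x^2\big)F_{n-1,2n-2}.\end{aligned}$$

Let $G(n)$ be one of the series $\mathrm{Sp}(n)$, $\mathrm{Sp}(n)\cdot\mathrm U(1)$, $\mathrm{Sp}(n)\cdot\mathrm{Sp}(1)$. Let $\mathrm{Val}_k^{G(\infty)}$ be the inverse limit of the spaces $\mathrm{Val}_k^{G(n)}$ under restriction along $\mathbb H^1\subset\mathbb H^2\subset\cdots$.

**Theorem B.** *The map $\mathrm{Val}_k^{G(\infty)}\to\mathrm{Val}_k^{G(n)}$ is surjective for all $k,n$, and injective for $n\ge k$.*

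**Theorem C.** *In the three cases, the series $\sum_k\dim\mathrm{Val}_k^{G(\infty)}z^k$ equals, respectively,*

$$\frac{1-3z+6z^2-3z^3+z^4}{(1-z)^7(1+z)^3},$$

$$\frac{1-2z+2z^2+2z^4-2z^5+z^6}{(1+z^2)(1+z+z^2)(1+z)^2(1-z)^6},\qquad \frac{1+z^3+2z^4+z^5}{(1+z^2)(1+z+z^2)(1+z)^2(1-z)^4}.$$

### Previous work

To my knowledge, [4] contains the only complete proof of these theorems. Alesker, Bernig and Schuster [3] later decomposed $\mathrm{Val}_k$ under $\mathrm{SO}(V)$, and Kotrbatý and Wannerer [8] made that decomposition explicit. It turns Theorem A into a branching problem, which still has to be solved. Bernig and Solanes [6] found a basis for $\mathrm{Sp}(2)\cdot\mathrm{Sp}(1)$, using the dimensions from [4].

### What is new

We keep Bernig's idea of counting invariant differential forms by means of Schur polynomials. The three main arguments are replaced as follows.

1. For Theorem A, [4] builds a Rumin-type exact sequence of primitive forms and expands the resulting alternating sum. We use the ordinary de Rham complex of the sphere. Dividing by one factor $1+y$ removes the alternating sum and leaves the three-term formula (1).
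2. For Theorem B, [4] uses the Alesker–Fourier transform and Klain's embedding theorem. We use neither. A Gaussian integral gives the extension explicitly, and injectivity is read off from (1).
3. For Theorem C, [4] uses an appendix of Clebsch–Gordan computations and a separate auxiliary rational function of two variables for each group. We obtain one short formula, (7), for the whole graded character. All three series follow from it.

The second fundamental theorem of invariant theory and the theory of spherical pairs are not needed either. Formulas (1) and (7) appear to be new. Lemmas 1 and 3 are known, and we prove them so that nothing rests on [4].

## 2. Standard facts

Put $m=4n$ and $G=\mathrm{Sp}(n)$, and let $S$ be the unit sphere of $V$. Differential forms are complex valued. When counting invariants, we complexify real representations and identify them with their duals.

**(V) Valuations.** The spaces $\mathrm{Val}_0$ and $\mathrm{Val}_m$ are spanned by the Euler characteristic and the volume, and $\mathrm{Val}_k=0$ for $k>m$.

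The normal cycle $\mathrm{nc}(K)\subset V\times S$ is the oriented $(m-1)$-cycle of pairs $(p,v)$ with $v$ an outer unit normal of $K$ at $p$. The form $\alpha=\langle v,dp\rangle$ vanishes on it. A translation invariant form $\omega$ of bidegree $(k,m-1-k)$ on $V\times S$ defines $\mu_\omega\in\mathrm{Val}_k$ by $\mu_\omega(K)=\int_{\mathrm{nc}(K)}\omega$.

Since $G$ is transitive on $S$, Alesker's theorem ([2] and [1, Theorem 5.2.1]) says that every element of $\mathrm{Val}_k^G$, $k<m$, is of the form $\mu_\omega$. By averaging, $\omega$ may be taken $G$-invariant.

**(L) Linear algebra** [7, §5.5]. Let $\sigma$ be a symplectic form on a space of dimension $2d$. Then $\sigma\wedge:\Lambda^{d-1}\to\Lambda^{d+1}$ is bijective, and the kernel of $\sigma\wedge$ on $\Lambda^d$ is irreducible under the symplectic group.

**(I) Invariant theory** [7, Chapter 5], [9, §§I.4–I.5]. The first fundamental theorem (FFT) says that the $\mathrm{Sp}(N)$-invariant multilinear forms on $\mathbb C^{2N}$ are spanned by products of symplectic pairings. We also use

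$$\Lambda(X\otimes Y)=\bigoplus_\lambda \mathbb S_{\lambda'}X\otimes\mathbb S_\lambda Y,\qquad \mathrm{Sym}(\mathrm{Sym}^2Y)=\bigoplus_{\lambda\text{ even}}\mathbb S_\lambda Y.$$

Here $\mathbb S_\lambda$ is the Schur functor, with character $s_\lambda$, and $\lambda'$ is the conjugate partition.

## 3. The three-term formula

Fix $0<k<m$ and put $r=m-k$. Let $A^l$ be the space of translation and $G$-invariant forms of bidegree $(k,l)$ on $V\times S$. Inside $A^{r-1}$, let $Z$ be the subspace of closed forms and $B$ the subspace of multiples of $\alpha$.

The first lemma is a special case of results of Rumin [10] and Bernig–Bröcker [5]. The proof adapts their arguments.

**Lemma 1.** *The surjection $A^{r-1}\to\mathrm{Val}_k^G$, $\omega\mapsto\mu_\omega$, has kernel $Z\oplus B$.*

*Proof.* Clearly $B$ lies in the kernel. So does $Z$, because a closed $\omega$ is exact: $k\omega=\mathcal L_X\omega=d(i_X\omega)$ for the radial field $X=(p,0)$.

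On $Q=\ker\alpha=v^\perp\oplus v^\perp$ the form $d\alpha$ is symplectic of bidegree $(1,1)$, and $d(\alpha\wedge\eta)|_Q=(d\alpha\wedge\eta)|_Q$. By (L), each $\omega\in A^{r-1}$ can therefore be corrected by a unique multiple of $\alpha$ so that $d\omega|_Q=0$. The correction has the same bidegree and is invariant by uniqueness, so it lies in $B$. Uniqueness for $\omega=0$ gives $Z\cap B=0$.

It remains to show that $\mu_\omega=0$ and $d\omega=\alpha\wedge\beta$ imply $\beta|_Q=0$. Let $h$ be the support function of an ellipsoid. Its normal cycle is parametrized by $\phi(v)=(\nabla h(v),v)$. For any smooth real $1$-homogeneous $f$ on $V\setminus\{0\}$ and small $s$, the function $h+sf$ is the support function of a body $K_s$. The variation field $Y=(\nabla f,0)$ satisfies $\alpha(Y)=f$, so the formulas of Cartan and Stokes give

$$0=\frac d{ds}\Big|_{s=0}\mu_\omega(K_s)=\int_S\phi^*(i_Yd\omega)=\int_Sf\,\phi^*\beta .$$

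Thus $\phi^*\beta=0$.

The Hessian of $h$ at a given $v$ can be any positive definite operator $C$ on $v^\perp$, and $\beta|_Q$ is translation invariant. Hence $\beta|_Q$ vanishes on the graph $\{(Cu,u)\}$ for all such $C$. This condition is polynomial in $C$, so it holds for all symmetric $C$. By density, $\beta|_Q$ vanishes on all Lagrangian subspaces.

Also $(d\alpha\wedge\beta)|_Q=0$, since $d^2\omega=0$. In the kernel of $d\alpha\wedge$ on $\Lambda^{m-1}Q^*$, the forms vanishing on all Lagrangian subspaces make up a submodule for the symplectic group. It omits the volume form of the first summand $v^\perp$, so it is zero by (L). Hence $\beta|_Q=0$. ∎

Write $V=\mathbb H\oplus\mathbb H^{n-1}$ and $v_0=(1,0)$. The stabilizer of $v_0$ in $G$ is $G'=\mathrm{Sp}(n-1)$. On $G$-invariant objects, right multiplication by $t\in\mathrm U(1)$ acts in the same way as

$$(q,v')\mapsto(t^{-1}qt,\ v't),$$

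since the two maps differ by an element of $G$. This second action commutes with $G'$ and fixes both $v_0$ and $v_0\mathbf i$. So, as $G'\times \mathrm U(1)$-modules,

$$V=\mathbb R^2\oplus W,\qquad T:=v_0^\perp=\mathbb R\oplus W,\qquad\text{where } W=\mathbf j\mathbb C\oplus\mathbb H^{n-1}.$$

Define

$$e_k=\operatorname{ch}(\Lambda^kV)^G,\qquad w_{a,b}=\operatorname{ch}(\Lambda^aW\otimes\Lambda^bW)^{G'},\qquad w=\sum_{a,b} w_{a,b}\,x^ay^b .$$

Negative exterior powers are zero. Exchanging the factors and applying the Hodge star give $w_{a,b}=w_{b,a}=w_{m-2-a,b}$. Square brackets will denote extraction of coefficients.

**Proposition 2.** *For all $k\ge0$,*

$$\operatorname{ch}\mathrm{Val}_k^{G}=e_k+w_{k-1,k-1}-w_{k,k-2}.\tag{1}$$

*Proof.* For $k=0$ and $k\ge m$ the last two terms vanish, and (1) follows from (V). Let $0<k<m$. Evaluation at $(0,v_0)$, followed by the Hodge star on the first factor, gives

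$$A^l\cong(\Lambda^rV\otimes\Lambda^lT)^{G'},\qquad B\cong(\Lambda^{k-1}T\otimes\Lambda^{r-1}T)^{G'}\cong(\Lambda^{r}T\otimes\Lambda^{r-1}T)^{G'} .$$

Hence

$$\operatorname{ch}A^l=[x^ry^l]\,(1+x)^2(1+y)\,w,\qquad \operatorname{ch}B=[x^ry^{r-1}]\,(1+x)(1+y)\,w .$$

The complex $A^\bullet=(\Lambda^kV\otimes\Omega^\bullet(S))^G$ has cohomology $(\Lambda^kV)^G$ in degree $0$, and none in degrees $1,\dots,m-2$. This follows from the cohomology of the sphere by averaging over $G$. Therefore

$$\operatorname{ch}(A^{r-1}/Z)=(-1)^re_k+\sum_{l=0}^{r-1}(-1)^{r-1-l}\operatorname{ch}A^l=e_k+[x^ry^{r-1}]\,(1+x)^2w .$$

In the last step, the alternating sum amounts to division by $1+y$, and $e_k=0$ for odd $k$ because $-1\in G$. Lemma 1 now gives

$$\begin{aligned}\operatorname{ch}\mathrm{Val}_k^G-e_k&=[x^ry^{r-1}]\,(1+x)(x-y)\,w\\&=w_{r-1,r-1}-w_{r,r-2}+w_{r-2,r-1}-w_{r-1,r-2}.\end{aligned}$$

By the symmetries of $w$, the last two terms cancel and the first two equal $w_{k-1,k-1}-w_{k,k-2}$. ∎

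## 4. Proof of Theorem A

Let $L_N=\sum s_\lambda$, summed over even $\lambda$ with $\lambda_1\le 2N$. The next lemma and the Pfaffian construction in its proof are classical.

**Lemma 3.** *The $\mathrm{GL}_s$-module $I=\Lambda(\mathbb C^{2N}\otimes\mathbb C^s)^{\mathrm{Sp}(N)}$ has character $L_N(z_1,\dots,z_s)$.*

*Proof.* We may assume $N\geq 1$. By (I), the multiplicity of $\mathbb S_\lambda\mathbb C^s$ in $I$ is $\dim(\mathbb S_{\lambda'}\mathbb C^{2N})^{\mathrm{Sp}(N)}$, which is zero if $\lambda_1>2N$. By the FFT, $I$ is generated by its degree two part $\mathrm{Sym}^2\mathbb C^s$, so it is a quotient of $\mathrm{Sym}(\mathrm{Sym}^2\mathbb C^s)$. Thus the multiplicity is at most one, and it is zero unless $\lambda$ is even.

Let $\lambda$ be even with $\lambda_1\le2N$. Let $J$ be the standard symplectic matrix with $2\times2$ diagonal blocks. For $g\in\mathrm{GL}_{2N}$ put $f(g)=\prod_i\mathrm{Pf}_{\lambda_i}(g^{\mathsf T}Jg)$, where $\mathrm{Pf}_d$ is the Pfaffian of the upper left $d\times d$ block. For upper triangular $b$ we have $f(gb)=f(g)\prod_jb_{jj}^{\lambda'_j}$. So the right translates of $f$ span a copy of $\mathbb S_{\lambda'}\mathbb C^{2N}$. They are all left $\mathrm{Sp}(N)$-invariant, so evaluation at the identity is an $\mathrm{Sp}(N)$-invariant functional on this module. It is nonzero because $f(1)=1$. ∎

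Put

$$c=t^2+t^{-2},\qquad u(x)=(1+t^2x)(1+t^{-2}x)=1+cx+x^2 .$$

The complexification of $\mathbb H^N$ consists of two copies of $\mathbb C^{2N}$, of $\mathrm U(1)$-weights $\pm1$. The summand $\mathbf j\mathbb C$ of $W$ is fixed by $G'$ and has weights $\pm2$. Lemma 3 with $s=2$ and $s=4$ therefore gives

$$\sum_ke_kx^k=E_n(x),\qquad w=u(x)u(y)R,\qquad R=L_{n-1}(tx,t^{-1}x,ty,t^{-1}y).\tag{2}$$

Only even total degrees in $x,y$ occur in $R$. Its part of degree $2j$, evaluated at $y=1$, is $F_j:=F_{n-1,j}$; this is zero for $j<0$. The even part of $u(x)u(y)$ is

$$1+(x^2+c^2xy+y^2)+x^2y^2.\tag{3}$$

Hence

$$\Phi_j:=\sum_a w_{a,2j-a}\,x^a=F_j+(1+c^2x+x^2)F_{j-1}+x^2F_{j-2}.$$

Since $w_{k-1,k-1}=w_{k-1,4n-1-k}$ and $w_{k,k-2}=w_{k,4n-k}$, formula (1) says that

$$\sum_k\operatorname{ch}(\mathrm{Val}_k^G)\,x^k=E_n+x\Phi_{2n-1}-\Phi_{2n}.$$

The Hodge star of $\mathbb H^{n-1}$ shows that the coefficients of $R$ satisfy $R_{a,b}=R_{4n-4-b,\,4n-4-a}$. For $a+b=4n-6$ this reads $R_{a,b}=R_{a+2,b+2}$, so $x^2F_{2n-3}=F_{2n-1}$. Consequently

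$$x\Phi_{2n-1}-\Phi_{2n}=-F_{2n}-\big(1+(c^2-2)x+x^2\big)F_{2n-1}+x\big(1+(c^2-1)x+x^2\big)F_{2n-2}.$$

As $c^2-2=t^4+t^{-4}$, this is Theorem A. ∎

## 5. Proof of Theorem B

Restriction commutes with the right action of $\mathrm{Sp}(1)$. By averaging over $\mathrm U(1)$ or $\mathrm{Sp}(1)$, it suffices to treat $G(n)=\mathrm{Sp}(n)$.

**Surjectivity.** For $k=0$ or $k\ge4n$ the target is spanned by the $k$-th intrinsic volume, which is compatible with restriction. So let $0<k<4n$.

Consider smooth $G$-invariant functions $b(v;\xi,\eta)$ of $v\in S$ that are bilinear in $\xi,\eta\in\Lambda^kV$. Each defines a form in $A^{r-1}$ by

$$\omega_v(\xi,\zeta)=b(v;\xi,*\zeta),\qquad \zeta\in\Lambda^{r-1}v^\perp,$$

where $*$ is the Hodge star of $v^\perp$, with its sign chosen so that $(*\zeta)\wedge\zeta\geq 0$. Every form in $A^{r-1}$ arises in this way: extend $b$ from $\eta\in\Lambda^kv^\perp$ by orthogonal projection. Write $\mu_b$ for the resulting valuation.

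The normal cycle of a polytope $K$ consists of the pieces $F\times(N_F\cap S)$, where $F$ is a face and $N_F$ its normal cone. The tangent spaces of the two factors are orthogonal complements in $v^\perp$, and their sum is oriented as $v^\perp$. Thus, with $\xi_F$ a unit $k$-vector along $F$,

$$\mu_b(K)=\sum_{\dim F=k}\mathrm{vol}_k(F)\int_{N_F\cap S}b(v;\xi_F,\xi_F)\,dv .$$

Write $\xi=u_1\wedge\dots\wedge u_k$ and $\eta=u_{k+1}\wedge\dots\wedge u_{2k}$. Let $u_i'$ be the $\mathbb H^{n-1}$-component of $u_i$, and let $q$ range over $1,\mathbf i,\mathbf j,\mathbf k$. By Schur's lemma, the four forms $\langle u_i',u_j'q\rangle$ span the $G'$-invariant bilinear forms in $u_i',u_j'$. By the FFT for $G'$, the function $b(v_0;\xi,\eta)$ is a polynomial in these forms and in the remaining coordinates $\langle v_0,u_iq\rangle$. The differences $\langle u_i,u_jq\rangle-\langle u_i',u_j'q\rangle$ are themselves polynomials in those coordinates. Since $G$ is transitive on $S$, it follows that $b$ is a polynomial in

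$$\langle v,u_iq\rangle\quad\text{and}\quad\langle u_i,u_jq\rangle ,$$

with each $u_i$ occurring once in each monomial.

By linearity we may assume that $b$ is a single monomial, antisymmetrized in $u_1,\dots,u_k$ and in $u_{k+1},\dots,u_{2k}$. Let $d$ be its degree in $v$. The same expression defines an invariant function $b_N$ on every $\mathbb H^N$, $N\ge n$. Put

$$\nu_N=\gamma_N\,\mu_{b_N}\in\mathrm{Val}_k^{\mathrm{Sp}(N)},\qquad\gamma_N=\int_0^\infty s^{d+4N-k-1}e^{-\pi s^2}ds>0 .$$

Polar coordinates give

$$\nu_N(K)=\sum_{\dim F=k}\mathrm{vol}_k(F)\int_{N_F}b_N(v;\xi_F,\xi_F)\,e^{-\pi|v|^2}dv .$$

(This imitates the classical Gaussian formula for external angles. A similar normalization appears in [8].)

If a polytope $K\subset\mathbb H^N$ is viewed in $\mathbb H^{N+1}$, its normal cones become $N_F\times\mathbb H$. The function $b_{N+1}(v;\xi_F,\xi_F)$ does not depend on the last coordinate of $v$, because $v$ enters only through $\langle v,u_iq\rangle$ with $u_i\in\mathbb H^N$. The Gaussian has integral $1$ over $\mathbb H$. Hence $\nu_{N+1}$ restricts to $\nu_N$ on polytopes, and by continuity on all convex bodies. The compatible sequence $(\nu_N/\gamma_n)_{N\geq n}$ extends $\mu_b$.

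**Injectivity.** By (1) and (2), the character of $\mathrm{Val}_k^{\mathrm{Sp}(n)}$ involves only the partitions of size $k$ in $E_n$ and those of size at most $2k-2$ in $L_{n-1}$. For $n\ge k$, the bounds $\lambda_1\le2n$ and $\lambda_1\le 2n-2$ exclude none of them. So the dimension is independent of $n\ge k$. The restriction maps between these spaces are surjective, hence bijective, and the theorem follows. ∎

## 6. Proof of Theorem C

Let $P(z)=\sum_k\operatorname{ch}(\mathrm{Val}_k^{\mathrm{Sp}(\infty)})z^k$. By the last paragraph, $P$ is given by (1) and (2) with the bounds on $\lambda_1$ dropped. By (I),

$$\sum_{\lambda\text{ even}}s_\lambda(z_1,\dots,z_s)=\prod_{i\le j}(1-z_iz_j)^{-1}.$$

Put $D(a)=(1-a)(1-t^2a)(1-t^{-2}a)=(1-a)u(-a)$. Then (2) becomes

$$\sum_k e_kz^k=\frac1{D(z^2)},\qquad w=\frac{u(x)u(y)}{(1-xy)\,D(xy)\,D(x^2)\,D(y^2)} .$$

In the part $w^{\rm ev}$ of even total degree, substitute $xy=z$, $x^2=z\rho$, $y^2=z/\rho$. With $\Delta=[\rho^0]-[\rho^1]$, formula (1) reads

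$$P(z)=\frac1{D(z^2)}+z\,\Delta(w^{\rm ev}).\tag{4}$$

To evaluate this we use the Poisson kernel

$$p_a=\frac1{(1-a\rho)(1-a/\rho)}=\frac1{1-a^2}\sum_{j\in\mathbb Z}a^{|j|}\rho^j.\tag{5}$$

It satisfies $\Delta p_a=1/(1+a)$ and $ap_a-bp_b=(a-b)(1-ab)p_ap_b$. Apply $\Delta$ to the second identity, and then to its product with $p_d$. This gives

$$\begin{aligned}\Delta(p_ap_b)&=\frac1{(1+a)(1+b)(1-ab)},\\ \Delta(p_ap_bp_d)&=\frac{1+abd}{(1+a)(1+b)(1+d)(1-ab)(1-ad)(1-bd)}.\end{aligned}\tag{6}$$

Take $a=t^2z$, $b=t^{-2}z$ and $d=z$. Then $1/(D(x^2)D(y^2))=p_ap_bp_z$, and the expression (3) equals $2+c^2z+2z^2-p_z^{-1}$. By (6),

$$\Delta(w^{\rm ev})=\frac{(2+c^2z+2z^2)(1-z+z^2)-u(-z^2)}{(1-z)\,D(z)\,u(z)\,D(z^2)} .$$

Over this denominator, the numerator of (4) is

$$(1-z)^2\big((1+z^2)^2-c^2z^2\big)+z(2+c^2z+2z^2)(1-z+z^2)-z(1-cz^2+z^4).$$

Collecting powers of $c$ yields the full graded character:

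$$\boxed{P(z)=\frac{(1-z+z^2)(1+z^4)+(c+c^2)z^3}{(1-z)^2(1-z^2)\,u(z)\,u(-z)\,u(-z^2)}.}\tag{7}$$

The three series in Theorem C are $P|_{t=1}$, $[t^0]P$ and $[t^0]P-[t^2]P$.

At $t=1$ we have $c=2$. The numerator of (7) is then $(1+z)^2(1-3z+6z^2-3z^3+z^4)$, and the denominator is $(1-z)^7(1+z)^5$. This gives the first series.

For the other two, write the numerator of (7) as $(1-z+z^2)u(-z^2)+cz^2u(z)$, and use

$$cz(1-z)(1-z^3)=(1+z^2)u(-z^2)-(1+z^4)u(-z).$$

We obtain

$$(1-z)^3(1-z^2)(1-z^3)\,P=\frac{(1-z+z^2)(1-z)(1-z^3)}{u(z)u(-z)}+\frac{z(1+z^2)}{u(-z)}-\frac{z(1+z^4)}{u(-z^2)} .$$

The reciprocals of the three denominators are the kernels (5) with $(a,\rho)=(z^2,t^4)$, $(z,t^2)$ and $(z^2,t^2)$. Put

$$M=(1-z)^3(1-z^2)(1-z^3)(1-z^4)=(1+z^2)(1+z+z^2)(1+z)^2(1-z)^6 .$$

Reading off coefficients from (5) gives

$$\begin{aligned}M\,[t^0]P&=(1-z+z^2)(1-z)(1-z^3)+z(1+z^2)^2-z(1+z^4)\\&=1-2z+2z^2+2z^4-2z^5+z^6,\\[2pt] M\,[t^2]P&=z^2(1+z^2)^2-z^3(1+z^4).\end{aligned}$$

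The first equation is the second series. The difference of the two right-hand sides is

$$1-2z+z^2+z^3-2z^5+z^7=(1-z)^2(1+z^3+2z^4+z^5),$$

which gives the third series. ∎

## References

1. S. Alesker, *Theory of valuations on manifolds, I. Linear spaces*, Israel J. Math. 156 (2006), 311–339.
2. S. Alesker, *Theory of valuations on manifolds: a survey*, Geom. Funct. Anal. 17 (2007), 1321–1341; arXiv:math/0603372.
3. S. Alesker, A. Bernig, F. E. Schuster, *Harmonic analysis of translation invariant valuations*, Geom. Funct. Anal. 21 (2011), 751–773; arXiv:1008.3768.
4. A. Bernig, *Invariant valuations on quaternionic vector spaces*, J. Inst. Math. Jussieu 11 (2012), 467–499; arXiv:1005.3654.
5. A. Bernig, L. Bröcker, *Valuations on manifolds and Rumin cohomology*, J. Differential Geom. 75 (2007), 433–457.
6. A. Bernig, G. Solanes, *Classification of invariant valuations on the quaternionic plane*, J. Funct. Anal. 267 (2014), 2933–2961; arXiv:1401.5370.
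7. R. Goodman, N. R. Wallach, *Symmetry, Representations, and Invariants*, Graduate Texts in Mathematics 255, Springer, 2009.
8. J. Kotrbatý, T. Wannerer, *From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies*, Geom. Funct. Anal. 33 (2023); arXiv:2202.10116.
9. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
10. M. Rumin, *Formes différentielles sur les variétés de contact*, J. Differential Geom. 39 (1994), 281–330.
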